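\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\ran}{\mathrm{ran}\,}
\newcommand{\irel}{i_{\mathrm{rel}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The Morse complex of Lorentzian geodesics by Galerkin reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abbondandolo and Majer proved that, on a class of globally hyperbolic
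Lorentzian manifolds $X\times\R$, the geodesics between two non-conjugate
points generate a Morse complex whose homology is that of the based loop space
of $X$. We give a simpler proof, which uses only singular homology and Morse
theory with finite indices, and needs no continuation argument.
\end{abstract}

\section*{Introduction}

Let $(M,h)$ be a connected Lorentzian manifold, and fix $z_0,z_1\in M$. On the
Hilbert manifold $\sM$ of $W^{1,2}$ paths from $z_0$ to $z_1$, consider the
energy
\[
E(\gamma)=\frac12\int_0^1 h(\gamma',\gamma')\,dt .
\]
Its critical points are the geodesics from $z_0$ to $z_1$, and one would like
to relate them to the topology of $M$.

For a complete Riemannian metric and non-conjugate end-points this is
classical: the geodesics, graded by their Morse index, generate a chain complex
which computes the homology of the based loop space $\Omega(M)$ (see
\cite{pal63,am06}). For a Lorentzian metric every Morse index is infinite, and
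the Palais--Smale condition may fail. The substitute for the Morse index is the
relative index $\irel\in\Z$, recalled in Section \ref{s:main}, which agrees
with the Maslov index (see \cite{pt02,mpp05}).

Morse relations were obtained by Uhlenbeck \cite{uhl75} for time-like
geodesics, and by Masiello \cite{mas94} for all the geodesics of a class of
stationary metrics. Now let $M=X\times\R$ carry a time-dependent metric
\begin{equation}\label{metric}
h=g(\alpha(x,y)\,\cdot,\cdot)-\beta(x,y)\,dy^2,
\end{equation}
where $g$ is a Riemannian metric on $X$, $\alpha(x,y)$ is a positive
$g$-symmetric endomorphism of $T_xX$, $\beta>0$, and all the data are smooth.
For such metrics Benci, Fortunato and Masiello \cite{bfm94} found a connecting
geodesic by a Galerkin approximation of $y$; see \cite{abfm03} for Morse
inequalities. The full Morse relations are due to Abbondandolo and Majer
\cite{am08}. Call an open set \emph{convex} if a geodesic which runs in its
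closure, and touches its boundary at an interior instant, lies in the boundary.

\bigskip

\noindent{\sc Theorem} (Abbondandolo--Majer).
{\em Let $X$ be compact and connected, let $h$ be as in \eqref{metric}, and
suppose that $X\times\,]-s,s[$ is convex whenever $s>s_0$. If
$z_0,z_1\in X\times\,]-s_0,s_0[$ are not conjugate along any geodesic, then the
geodesics from $z_0$ to $z_1$, graded by $\irel$, freely generate a chain
complex of Abelian groups with homology $H_*(\Omega(X))$.}

\bigskip

The purpose of this paper is to give a simpler proof. We obtain the theorem in
its general form \cite[Theorem 2.1]{am08}, in which $X$ need not be compact and
the boundary operator counts the orbits of a pseudo-gradient vector field on
$\sM$ (Theorem \ref{main} below).

The only earlier proof known to us is the one in \cite{am08}. It rests on the
Morse complex for critical points of infinite index, developed in \cite{am05}
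and its sequel: compactness of the intersections of infinite dimensional
invariant manifolds, orientations by determinant bundles, chain maps between
different functionals, and chain homotopies between their compositions. The
homology is computed by joining $h$ to a product metric through a chain of
nearby generic metrics. We replace all this by two observations.

The first is that the Galerkin manifolds $\sM_n\subset\sM$ can be chosen so that
each geodesic lies in one of them, and the pseudo-gradient $F$ so that, below
any given level, all its stable manifolds lie in a single $\sM_n$. There they
have finite codimension. Hence the Morse complex of $F$ is, level by level, an
ordinary cellular complex.

The second gives the homology. The stable manifolds fill up the set of points
which never leave a certain region $\sD=\{J\ge0\}$, and the homology which we
attach to such a trapped set depends on $\sD$ but not on the flow. Let $v$
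denote half the squared distance of $y$ from the affine function with the same
end values. There is a second flow which increases $v$ and decreases
\[
\frac Jv+\frac1r\log v
\]
on $\sD\cap\{v>r\}$, for a suitable constant $r$. Its trapped set is just
$\{v\le r\}$, the product of the path space of $X$ with a ball, and the theorem
follows.

Several ingredients are borrowed. The a priori estimate of Section
\ref{s:bounds}, the auxiliary metrics $h-\sigma\,dy^2$ and their use in cutting
out the region $\sD$ come from \cite{am08}, which builds on \cite{bfm94}. The
treatment of convexity, of the Hessian and of bounded Palais--Smale sequences
also follows \cite{am08}. We prove all that we use of these. The groups $\cH_*$
below are a singular homology variant of the theories of G\k{e}ba and Granas
\cite{gg73}, Szulkin \cite{szu92} and Abbondandolo \cite{abb97}. Finite rank
perturbations of linear vector fields are standard in Conley theory on Hilbert
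spaces \cite{gip99}, where local Morse homology is known to compute the Conley
index \cite{sta15,irssv17}; Section \ref{s:abstract} is an elementary relative
of that result. Pseudo-gradients which are linear near the critical points are
used in \cite{as09}.

\section{Trapped sets and the Morse complex: an abstract setting}
\label{s:abstract}

Let $\sX$ be a complete separable Riemannian Hilbert manifold with a smooth
function $u\ge0$. Let $Y$ be a Hilbert space with orthonormal basis $(e_n)$,
and let $Y_n$ be the span of $e_1,\dots,e_n$. Put
\[
\sM=\sX\times Y,\qquad \sM_n=\sX\times Y_n,\qquad
A_n=A\cap\sM_n\quad\text{for }A\subset\sM .
\]
The \emph{size} of $(x,\eta)\in\sM$ is $u(x)+\|\eta\|^2$, and a set is
\emph{bounded} if the size is bounded on it. Homology is singular, with integer
coefficients.

For $U\subset\sM$ open and $Z\subset\sM$ closed, set
$\cH^n_k(U,Z)=H_{k+n}(U_n,U_n\setminus Z)$. By excision, this group depends
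only on $U\cap Z$. Enlarging $U$ or shrinking $Z$ induces a homomorphism. Since
$\sM_{n+1}=\sM_n\times\R$, excision and the cross product give
\begin{equation}\label{gysin}
\cH^{n+1}_k(U,Z)\to\cH^{n+1}_k(U,Z_n)\cong
H_{k+n+1}\bigl((U_n,U_n\setminus Z)\times(\R,\R\setminus\{0\})\bigr)
\cong\cH^n_k(U,Z).
\end{equation}
These maps commute with inclusions and with the boundary operators of triples,
and they are isomorphisms when $U\cap Z\subset\sM_n$. Define
\[
\cH_k(Z)=\varinjlim_U\ \varprojlim_n\ \cH^n_k(U,Z),
\]
where $U$ runs over the bounded open sets. By excision, we may equally let $U$
run over any increasing sequence of open sets which have bounded intersection
with $Z$ and eventually contain each bounded set.

For instance, let $\sB$ be the product of $\sX$ with a closed ball centered at
$0$. Take $U=\{u<j\}\times Y$. Shrinking the ball to its center does not change
the groups $\cH^n_k$, and then all the maps \eqref{gysin} are isomorphisms.
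Therefore
\begin{equation}\label{ball}
\cH_k(\sB)\cong\varinjlim_j H_k(\{u<j\})=H_k(\sX).
\end{equation}

At $z=(x,\eta)$ consider the increasing sequence of convex cones
\[
\sK_n(z)=T_x\sX\times\{\kappa\eta+\omega\mid\kappa\ge0,\ \omega\in Y_n\}
\subset T_z\sM .
\]
A smooth vector field $V$ of bounded norm is \emph{admissible} if on each
bounded set it takes values in $\sK_n$, for some $n$ depending on the set. On
that set it is then tangent to $\sM_m$ for all $m\ge n$. An admissible field is
\emph{adapted} to a closed set $\sD$ if $\sM\setminus\sD$ is positively
invariant, and the positive orbit of each bounded set meets $\sD$ in a bounded
set. Its \emph{trapped set} is the closed set of points whose positive orbit
stays in $\sD$.

\begin{lem}\label{trap}
If $V$ is adapted to $\sD$ and has trapped set $Z$, then
$\cH_*(\sD)\cong\cH_*(Z)$.
\end{lem}

\begin{proof}
Both groups can be computed with the positive orbits $U$ of the sets of size
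less than $j$. Fix such a $U$, and multiply $V$ by a cut-off function which has
bounded support and equals $1$ near $U\cap\sD$. For $n$ large, the new positive
flow preserves $U_n\setminus Z$ and $U_n\setminus\sD$. It carries each point of
the first set into the second, which is open, so it does the same to each
compact subset. Thus $H_*(U_n\setminus Z,U_n\setminus\sD)=0$, and the natural
map $\cH^n_*(U,\sD)\to\cH^n_*(U,Z)$ is an isomorphism. Now pass to the limits.
\end{proof}

Let $f$ be a smooth function on $\sM$, bounded on bounded sets, and let $F$ be
a vector field adapted to $\sD$. Consider the following conditions.

\begin{enumerate}
\item[(F1)] The critical points of $f$ are interior to $\sD$. Each set
$\sD\cap\{f\le c\}$ is bounded and contains finitely many of them.
\item[(F2)] $\sup Df[F]<0$ on each closed bounded set free of critical points.
\item[(F3)] Each critical point $z$ lies in some $\sM_n$, and there is a
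splitting $T_z\sM=V^u\oplus V^s$ with $V^s$ a finite codimensional subspace of
$T_z\sM_n$, and with $D^2f(z)$ uniformly negative on $V^u$ and uniformly
positive on $V^s$. Near $z$ we have $F(\zeta)=\zeta^u-\zeta^s$, in a chart
$\zeta=\zeta^u+\zeta^s\in T_z\sM$ which is centered at $z$, is tangent to the
identity, and is the product of a chart of $\sX$ and a translation of $Y$.
\end{enumerate}

For $n$ large, let $\Delta_n(z)$ be a small closed disc around $z$ in
$V^u\cap T_z\sM_n\cong T_z\sM_n/V^s$. The \emph{index}
$i(z)=\dim\Delta_n(z)-n$ does not depend on $n$. Orient $T_z\sM_n/V^s$ for one
$n$, and for the following ones by appending $e_{n+1},e_{n+2},\dots$ This
orients $\Delta_n(z)$ and co-orients the stable manifold $W^s(z)$ in
$\sM_n$.\footnote{This amounts to orienting the determinant line of the
Fredholm pair $(V^s,(0)\times Y)$, as in \cite{am08}: that line is the
determinant line of the map $Y_n\to T_z\sM_n/V^s$.} The \emph{Morse complex}
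$C_*(F)$ is freely generated by the critical points, and
\[
\partial z=\sum_{i(z')=i(z)-1}d(z,z')\,z',
\]
where $d(z,z')$ counts the orbits of $F$ in $\sM$ from $z$ to $z'$. As usual,
an orbit has the sign of the corresponding intersection point of
$\partial\Delta_n(z)$ and $W^s(z')$.

\begin{prop}\label{morse}
Assume (F1)--(F3). After a perturbation which preserves all these assumptions
and the splittings in (F3), the stable and unstable manifolds of $F$ meet
transversally in $\sM$, the Morse complex is a well-defined chain complex, and
its homology is $\cH_*(\sD)$.
\end{prop}

\begin{proof}
After the first step, the argument is the classical one for finite indices
(compare \cite{sma61,am06}).

\emph{Step 1: the stable manifolds.} By (F1) and (F2), a trapped positive orbit
spends a finite time outside any neighborhood of a finite set of critical
points. Having bounded speed, it converges to one of them. So the trapped set
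is $\sS=\bigcup_z W^s(z)$.

Given $c$, let $n$ be so large that $F\in\sK_n$ on $\sD\cap\{f\le c\}$ and that
(F3) holds with this $n$ at the critical points of this set. There, the
component $\eta^\perp$ of $\eta$ orthogonal to $Y_n$ evolves by
$\dot\eta^\perp=\kappa\eta^\perp$ with $\kappa\ge0$. Its norm cannot decrease,
and it vanishes at the critical points. Hence
\begin{equation}\label{inside}
\sS\cap\{f\le c\}\subset\sM_n .
\end{equation}
An orbit passing close to $z$ with $\zeta^u\ne0$ falls below the level $f(z)$,
so $W^s(z)$ coincides with $V^s$ near $z$. Likewise $W^u(z)$ coincides with
$V^u$. Thus, if $f(z)<c$, the set $W^s(z)\cap\{f<c\}$ is an embedded
submanifold of $\sM_n$ of codimension $n+i(z)$, which the flow contracts to
$z$.

\emph{Step 2: transversality.} We treat the critical values $c$ in increasing
order. Near each critical point $z$ of level $c$, let $\Sigma$ be a thin
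neighborhood of a small sphere $\{|\zeta^u|=\delta,\ \zeta^s=0\}$ in the
cylinder $\{|\zeta^u|=\delta\}$. Choose $c'<c$ above the lower critical values
and above the values of $f$ on these sets $\Sigma$. Add to $F$ the term
$\psi(|\zeta^u|)\psi_1(|\zeta^s|)\,a$, with $a\in V^s$ small. Here $\psi\ge0$
is supported in $]0,\delta[$ and has integral $\delta$, $\psi_1=1$ near $0$,
and the supports are so small that $F$ is unchanged on $\{f\le c'\}$. All the
assumptions persist, and the lower levels are not affected. Integrating the
equation shows that $W^u(z)$ now crosses $\Sigma$ along $\{\zeta^s=a\}$.

For each critical point $z'$ below $c$, the map
$W^s(z')\cap\Sigma\to V^s$, $\zeta\mapsto\zeta^s$, does not depend on $a$, and
it is Fredholm by Step 1. A smooth Fredholm map between separable Hilbert
manifolds has a residual set of regular values \cite{sma65}. Taking for $a$ a
common regular value makes $W^u(z)$ transverse to each $W^s(z')$. Every bounded
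set is affected by finitely many of these perturbations.

By \eqref{inside}, for $n$ large each orbit from $z$ to $z'\ne z$ crosses the
sphere $\partial\Delta_n(z)$, exactly once, and this sphere is transverse to
$W^s(z')$ in $\sM_n$. Comparing dimensions, such an orbit can exist only if
$i(z')<i(z)$.

\emph{Step 3: if $\overline{W^s(z)}$ meets $W^s(z')$ and $z'\ne z$, then
$i(z')>i(z)$.} The closure is an invariant subset of $\sS$, so it contains
$z'$. Follow the orbits of points of $W^s(z)$ tending to $z'$ until they reach
a cylinder $\{|\zeta^u|=\delta\}$ in the chart at $z'$. At the arrival points
$\zeta^s\to0$, while $\zeta^u$ stays in a finite dimensional sphere by
\eqref{inside}. So $\overline{W^s(z)}$ contains an orbit from $z'$ to a
critical point $z''$ of lower level and lower index, and it contains $z''$.
Iterating, we arrive at $z$ after finitely many steps, by (F1).

\emph{Step 4: the cellular complex.} Fix $c$, and $n$ large. By Step 3, the
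sets
\[
O^k=\{f<c\}\setminus\bigcup_{i(z)>k}W^s(z)
\]
are open, and $O^k\setminus O^{k-1}$ is a finite disjoint union of relatively
closed submanifolds, namely the sets $W^s(z)\cap\{f<c\}$ with $i(z)=k$. These
are contractible and have codimension $n+k$ in $O^k_n$. By the Thom
isomorphism, $H_*(O^k_n,O^{k-1}_n)$ is concentrated in degree $n+k$, where the
intersection numbers with these submanifolds identify it with the free Abelian
group $C^c_k$ on the critical points of index $k$ below $c$.

The generator $z$ is represented by $\Delta_n(z)$. The compact sphere
$\partial\Delta_n(z)$ lies in $O^{k-1}_n$, so it meets each $W^s(z')$ with
$i(z')=k-1$ in finitely many points. The boundary operator of the triple
$(O^k_n,O^{k-1}_n,O^{k-2}_n)$ sends the disc to this sphere, hence it is
$\partial$. For a finite filtration whose successive pairs have homology only
in successive degrees, these operators form a chain complex, whose homology is
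naturally that of the largest space relative to the smallest
\cite[V.1.3]{dol72}. Thus
\[
H_k(C^c_*,\partial)\cong\cH^n_k(\{f<c\},\sS).
\]
By the choice of the orientations, \eqref{gysin} sends the class of
$\Delta_{n+1}(z)$ to that of $\Delta_n(z)$. So $\partial$ does not depend on
$n$, and \eqref{gysin} corresponds to the identity of the left-hand side.
Increasing $c$ corresponds to the inclusion of complexes. Taking the limit in
$n$ and then in $c$, we get $H_k(C_*(F))\cong\cH_k(\sS)$, and Lemma \ref{trap}
concludes the proof.
\end{proof}

\section{The main result}\label{s:main}

Let $M=X\times\R$ carry the metric \eqref{metric}, and write $z_j=(x_j,y_j)$.
Let $\sX$ be the manifold of $W^{1,2}$ paths in $X$ from $x_0$ to $x_1$, with
the Riemannian metric $\int_0^1g(\nabla_t\xi,\nabla_t\xi)\,dt$, which is
complete if $g$ is. Let $Y=W^{1,2}_0([0,1],\R)$, with $\|\eta\|=\|\eta'\|_2$.
Writing $y(t)=(1-t)y_0+ty_1+\eta(t)$ identifies the path space $\sM$ with
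$\sX\times Y$. We set
\[
u(x)=\int_0^1g(x',x')\,dt,\qquad v(x,\eta)=\frac12\|\eta\|^2 .
\]
If $V^-$ is the negative eigenspace of the Hessian of $E$ at a geodesic
$z=(x,\eta)$, the relative index of $z$ is
\[
\irel(z)=\ind\bigl(V^-,T_x\sX\times(0)\bigr),\qquad\text{where }
\ind(V,W)=\dim V\cap W-\mathrm{codim}\,(V+W).
\]
A \emph{pseudo-gradient} for $E$ is a smooth vector field $F$ such that
$DE[F]<0$ away from the critical points, and each critical point is a
hyperbolic zero at which $D^2E$ is negative definite on the unstable space and
positive definite on the stable one.

\begin{thm}[{\cite[Theorem 2.1]{am08}}]\label{main}
Let $(X,g)$ be connected and complete, and let $s_0>0$. Suppose that
\begin{enumerate}
\item[(a0)] $X\times\,]-s,s[$ is convex whenever $s>s_0$,
\end{enumerate}
and that on $X\times[-s_0-1,s_0+1]$, for some positive constants,
\begin{enumerate}
\item[(a1)] $\underline\alpha I\le\alpha\le\overline\alpha I$;
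\item[(a2)] $\underline\beta\le\beta\le\overline\beta$;
\item[(a3)] $|g(\partial_y\alpha\,\xi,\xi)|\le\Lambda\,g(\alpha\xi,\xi)$ for
all $\xi$;
\item[(a4)] $|\partial_y\beta|\le\Lambda\beta$.
\end{enumerate}
If $z_0,z_1\in X\times\,]-s_0,s_0[$ are not conjugate along any geodesic, then
$E$ has a pseudo-gradient $F$ on $\sM$ whose Morse complex is generated in
degree $k\in\Z$ by the geodesics with $\irel=k$, and has homology isomorphic to
$H_*(\Omega(X))$.
\end{thm}

For $\sigma\ge0$ put $E_\sigma=E-\sigma v$. This is the energy of the metric
$h-\sigma\,dy^2$ plus the constant $\sigma(y_1-y_0)^2/2$. So, with
$b=\beta+\sigma$, a critical point of $E_\sigma$ satisfies
\begin{gather}
(by')'=\tfrac12\,\partial_y\beta\,|y'|^2-\tfrac12\,g(\partial_y\alpha\,x',x'),
\label{euler}\\
g(\alpha x',x')=b|y'|^2+2c\quad\text{for a constant }c\le E_\sigma .
\label{conserv}
\end{gather}

\begin{lem}\label{slab}
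Every critical point of $E_\sigma$, $\sigma\ge0$, satisfies $|y|\le s_0$.
\end{lem}

\begin{proof}
If $g(\partial_y\alpha\,\xi,\xi)>0$ at a point $(x,s)$ with $s>s_0$, the
geodesic of $h$ with initial velocity $(\xi,0)$ has $y''(0)<0$ by
\eqref{euler}, against (a0). So $\partial_y\alpha\le0$ for $y>s_0$. On an
interval where a critical point of $E_\sigma$ has $y>s_0$, equation
\eqref{euler} then gives $(by')'\ge\varphi\,by'$ for a continuous function
$\varphi$. Hence $y'$ cannot pass from positive to negative values there. On a
maximal such interval it would have to, so $y\le s_0$. The lower bound is
symmetric.
\end{proof}

Let $\tau:\,]-s_0-1,s_0+1[\,\to\R$ be a diffeomorphism which is the identity on
$[-s_0,s_0]$ and has $\tau'\ge1$. We replace $M$ by the slab $\{|y|<s_0+1\}$,
with $\tau(y)$ as the new coordinate $y$, and define $\sM$ and $v$ accordingly.
The metric keeps the form \eqref{metric}, with $\beta$ divided by $\tau'^2$.
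Nothing changes on $X\times[-s_0,s_0]$, so the geodesics from $z_0$ to $z_1$
and their indices are the same. The sign of $\partial_y\alpha$ is preserved, so
Lemma \ref{slab} remains true. The gain is that
\begin{equation}\label{global}
\alpha\ge\underline\alpha I\quad\text{and}\quad0<\beta\le\overline\beta
\quad\text{on all of }X\times\R .
\end{equation}
We return to the original manifold in Section \ref{s:end}.

\section{A priori bounds}\label{s:bounds}

The next lemma is the estimate of \cite[Section 3]{am08}, in the form in which
we need it.

\begin{lem}\label{estimate}
There is $r>0$ such that, for every $\sigma\ge0$, each critical point of
$E_\sigma$ with $v\ge r$ satisfies $E_\sigma\ge v/r$.
\end{lem}

\begin{proof}
By Lemma \ref{slab}, (a2)--(a4) hold along the curve. With $c^+=\max\{c,0\}$,
equations \eqref{euler} and \eqref{conserv} give
$|(by')'|\le\Lambda(b|y'|^2+c^+)$. So the function
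$\Theta=(by')^2+(\overline\beta+\sigma)c^+$ satisfies
\[
|\Theta'|\le2\Lambda\,|y'|\,\Theta .
\]
Each $t\in[0,1]$ is joined, by an interval on which $y$ is monotone, to an
instant $t_0$ with $|y'(t_0)|\le2s_0$: take the nearest zero of $y'$ or, if
there is none, use the mean value theorem. On this interval $\int|y'|\le2s_0$,
so Gronwall's lemma yields
\[
(\underline\beta+\sigma)^2|y'(t)|^2\le\Theta(t)\le
e^{4\Lambda s_0}\bigl(4s_0^2(\overline\beta+\sigma)^2
+(\overline\beta+\sigma)c^+\bigr).
\]
Since $(\overline\beta+\sigma)/(\underline\beta+\sigma)\le
\overline\beta/\underline\beta$, we get $2v\le\|y'\|_\infty^2\le r(1+c^+)$ with
$r$ independent of $\sigma$. If $v\ge r$, then $c^+\ge v/r>0$, and hence
$E_\sigma\ge c\ge v/r$.
\end{proof}

The paths in a bounded set stay in a compact part of $M$, so $E$ and $\|DE\|$
are bounded on bounded sets. Conversely, \eqref{global} gives
$\underline\alpha\,u\le2E+\overline\beta\,(2v+(y_1-y_0)^2)$, so
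\begin{equation}\label{bounded}
\text{a set on which $E$ and $v$ are bounded above is bounded.}
\end{equation}
The same inequality shows that $E$ is bounded below on $\sB=\{v\le r\}$. Choose
$c_0>0$ so large that
\[
J=E-\frac vr+c_0
\]
is positive on $\sB$, and set
\[
\sD=\{J\ge0\},\qquad \rho=J^+/v\quad\text{where }v>0 .
\]
By Lemma \ref{estimate}, $J>\sigma v$ at every critical point of $E_\sigma$
with $v\ge r$. Therefore the critical points of $E$ lie in $\{J>0\}$, and
\begin{equation}\label{key}
DE_\sigma(z)\ne0\qquad\text{whenever }v(z)\ge r\text{ and }\sigma\ge\rho(z).
\end{equation}

\section{The Galerkin setting for the energy functional}

At a critical point $z$, the Hessian of $E$ on a vector $(\xi,\omega)$ is
$\int_0^1[g(\alpha\nabla_t\xi,\nabla_t\xi)-\beta|\omega'|^2]\,dt$ plus terms
containing at most one derivative. So $\nabla^2E(z)=T+K$, where $K$ is compact
and $T$ is invertible, with positive eigenspace $T_x\sX\times(0)$ and negative
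eigenspace $(0)\times Y$. The kernel of $T+K$ consists of Jacobi fields which
vanish at both ends, so this operator is invertible. Hence the critical points
are isolated, and there are at most countably many. By the Gram--Schmidt
process, \emph{we choose the basis $(e_n)$ of $Y$ so that each critical point
lies in some $\sM_n$.}

\begin{lem}\label{local}
Near each critical point $z$ of $E$ there is a vector field $L$ of the form
required in (F3), with $i(z)=\irel(z)$. It takes values in some $\sK_n$, and
$DE[L]\le-\epsilon|\zeta|^2$ for some $\epsilon>0$.
\end{lem}

\begin{proof}
Let $P^\pm$ be the spectral projectors of $T+K$, and let $\Pi_n$ be the
orthogonal projector onto $T_x\sX\times Y_n$. The resolvents of $T+K$ and $T$
differ by compact operators, so $P^+-\Pi_0$ is compact. Hence
$(I-\Pi_n)P^+=(I-\Pi_n)(P^+-\Pi_0)$ tends to $0$ in norm, and for $n$ large
$R=I-(I-\Pi_n)P^+$ is close to $I$. Put
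\[
V^u=R(\ran P^-)=\ran P^-,\qquad V^s=R(\ran P^+)\subset T_z\sM_n .
\]
The operator $L\zeta=\zeta^u-\zeta^s$ equals $R(P^--P^+)R^{-1}$, which is close
to $P^--P^+$. So $D^2E(z)[\zeta,L\zeta]\le-2\epsilon|\zeta|^2$ for some
$\epsilon>0$. This gives the signs of the Hessian on $V^u$ and $V^s$, and the
inequality for $DE[L]$ in a small product chart. Since $L\zeta=\zeta-2\zeta^s$
and $z\in\sM_n$, the $Y$-component of $L$ at a point $(x,\eta)$ lies in
$\eta+Y_n$, so $L\in\sK_n$. Finally, $V^u+T_z\sM_n=T_z\sM$, whence
\[
\dim V^u\cap T_z\sM_n=\ind(V^u,T_z\sM_n)=\irel(z)+n .\qedhere
\]
\end{proof}

\begin{lem}\label{compact}
Let $z_n=(x_n,\eta_n)$ be a bounded sequence, and let $\sigma_n\to\sigma\ge0$
and $\epsilon_n\to0$. If
\[
DE_{\sigma_n}(z_n)[w]\ge-\epsilon_n\|w\|\qquad\text{for all }w\in\sK_n(z_n),
\]
then a subsequence of $(z_n)$ converges to a critical point of $E_\sigma$.
\end{lem}

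\begin{proof}
Changing $\epsilon_n$, we may assume that $\sigma_n=\sigma$. Along a
subsequence, the paths converge uniformly. Use coordinates on $X$ depending
smoothly on $t$, given by the exponential map along a smooth path close to the
limit. Then $z_n$ becomes a pair $(\xi_n,\eta_n)$ of vector valued functions,
converging to some $z=(\xi,\eta)$ uniformly and weakly in $W^{1,2}_0$. The
Lagrangian of $E_\sigma$ is a polynomial of degree two in the velocities, with
leading part $\frac12A\xi'\cdot\xi'-\frac12b|\eta'|^2$, where $A$ and $b$ are
uniformly positive along the sequence.

Let $P_n$ be the orthogonal projector onto $Y_n$. The vectors
$w_n=(\xi-\xi_n,\ \eta_n-P_n\eta)$ lie in $\sK_n(z_n)$, are bounded, and tend
to zero uniformly and weakly. Since $P_n\eta\to\eta$ strongly,
\[
-\epsilon_n\|w_n\|\le DE_\sigma(z_n)[w_n]=
-\int_0^1\bigl[A(\xi_n'-\xi')\cdot(\xi_n'-\xi')+b\,|\eta_n'-\eta'|^2\bigr]dt
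+o(1).
\]
So $z_n\to z$ strongly. In the limit, $DE_\sigma(z)$ is non-negative on each of
the linear spaces $T_x\sX\times Y_m$, hence it vanishes.
\end{proof}

In particular, a bounded set contains finitely many critical points of $E$.
The set $\sD\cap\{E\le c\}$ is bounded by \eqref{bounded}, because
$v\le r(c+c_0)$ on it. So (F1) holds for $f=E$.

\begin{lem}\label{direction}
Let $Z$ be closed and bounded. For $n$ large, at each $z\in Z$ there is
$w\in\sK_n(z)$ with $\|w\|<1$ and
\begin{enumerate}
\item $DE[w]<-1/n$, provided that $Z$ contains no critical points of $E$.
\end{enumerate}
Likewise, there is such a vector $w$ with
\begin{enumerate}
\item[(ii)] $DE[w]-\rho\,Dv[w]<-1/n$ and $Dv[w]>1/n$, provided that $v\ge r$ on
$Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Each claim, once true for some $n$, is true for the larger ones. So suppose
that it fails for every $n$, at a point $z_n=(x_n,\eta_n)$. In case (i), Lemma
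\ref{compact} gives a critical point of $E$ in $Z$.

In case (ii), the map $(DE-\rho Dv,-Dv)$ sends the convex set of the
$w\in\sK_n(z_n)$ with $\|w\|<1$ outside the quadrant $]-\infty,-1/n[^2$.
Separating by a line, we find $\theta_n\in[0,1]$ such that
\[
\theta_n\bigl(DE-\rho Dv\bigr)[w]-(1-\theta_n)Dv[w]\ge-1/n
\]
for all these $w$. The vector $w=(0,\eta_n)/(2\|\eta_n\|)$ has
$Dv[w]\ge\sqrt{r/2}$, and the first bracket is bounded, so
$\liminf\theta_n>0$. Hence Lemma \ref{compact} applies along a subsequence, with
$\sigma_n=\rho(z_n)+(1-\theta_n)/\theta_n$. It gives a critical point $z\in Z$
of some $E_\sigma$ with $\sigma\ge\rho(z)$, against \eqref{key}.
\end{proof}

\section{Two vector fields on the path space}

Both fields are glued from the vectors of Lemma \ref{direction}, as follows.
Exhausting a closed set by bounded ones, we obtain at each of its points $p$ an
integer $n(p)$, bounded on bounded sets, and a vector
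$(\xi,\kappa\eta+\omega)\in\sK_{n(p)}(p)$. Keep $\kappa$ and $\omega$ fixed and
extend $\xi$. On a small neighborhood $N_p$ this gives a smooth field with
values in $\sK_{n(p)}$, of norm less than $1$, which satisfies the same strict
inequalities. We let the size oscillate by less than $1$ on $N_p$, so that
$n(p)$ is bounded over all the $N_p$ which meet a given bounded set. By
convexity, a partition of unity produces a field which, on each bounded set,
lies in one cone $\sK_n$ and satisfies the inequalities with this $n$.

\begin{lem}\label{fieldF}
There is a field $F$ adapted to $\sD$ which satisfies (F1)--(F3) for $f=E$,
with $i=\irel$.
\end{lem}

\begin{proof}
Use the fields of Lemma \ref{local} on small disjoint open neighborhoods of the
critical points, contained in $\{J>0\}$. Cover the rest of $\sM$ by sets $N_p$
which avoid fixed smaller neighborhoods of the critical points. If $J(p)>0$,
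use Lemma \ref{direction}\,(i) and take $N_p\subset\{J>0\}$. If $J(p)\le0$,
then $v(p)>r$ and $\rho(p)=0$, so (ii) provides a field with $DE[w]<-1/n(p)$
and $Dv[w]>0$ on $N_p$. The glued field $F$ is admissible and satisfies (F2)
and (F3). On $\{J\le0\}$ we have $DJ[F]<0$, so $\sM\setminus\sD$ is positively
invariant. Since $E$ decreases along the orbits, (F1) shows that $F$ is adapted
to $\sD$.
\end{proof}

\begin{lem}\label{fieldG}
There is a field $G$ adapted to $\sD$ whose trapped set is $\sB$.
\end{lem}

\begin{proof}
Glue the vectors of Lemma \ref{direction}\,(ii) over $\{v\ge r\}$, and multiply
by $\chi(v)$, where $\chi:\R\to[0,1]$ is smooth, non-decreasing, and vanishes
exactly on $]-\infty,r]$. The resulting admissible field $G$ vanishes on $\sB$,
and along its other orbits
\[
\dot v>0,\qquad \dot E<\rho\,\dot v .
\]
On $\{J\le0\}$ this gives $\dot J<0$, so $\sM\setminus\sD$ is positively
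invariant. On $\sD\setminus\sB$, where $\rho=J/v$, it gives
\[
\frac{d}{dt}\Bigl(\frac Jv+\frac1r\log v\Bigr)
=\frac{\dot E-\rho\,\dot v}{v}<0 .
\]
There $J\ge0$ and $v>r$, so an upper bound on the function in brackets bounds
first $v$, and then $J$ and $E$. By \eqref{bounded}, $G$ is adapted to $\sD$.
A positive orbit trapped in $\sD\setminus\sB$ would be bounded, so $\dot v$
would have a positive lower bound along it, which is absurd.
\end{proof}

\section{The Morse homology of $\mathbf{E}$}\label{s:end}

Let $F$ be the field of Lemma \ref{fieldF}, perturbed as in Proposition
\ref{morse}. It is a pseudo-gradient for $E$, and $C_k(F)$ is generated by the
geodesics of relative index $k$. By Proposition \ref{morse}, by Lemma
\ref{trap} applied to $G$, and by \eqref{ball},
\[
H_k(C_*(F))\cong\cH_k(\sD)\cong\cH_k(\sB)\cong H_k(\sX)\cong H_k(\Omega(X)).
\]
The last step is the standard homotopy equivalence between the space of
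$W^{1,2}$ paths with fixed ends and the based loop space.

It remains to undo the reduction of Section \ref{s:main}. The space $\sM$ of
paths in the slab is open in the original path space $\widehat\sM$. The set
$\sD$ is closed in $\widehat\sM$: along a convergent sequence $E$ is bounded,
hence so is $v$, and the paths stay in a smaller closed slab. Take a smooth
function $\psi:\widehat\sM\to[0,1]$, supported in $\sM$ and equal to $1$ near
$\sD$, and set
\[
V=\psi F-(1-\psi)\nabla E,\qquad \widehat F=\frac{V}{\sqrt{1+\|V\|^2}} .
\]
Then $\widehat F$ is a bounded pseudo-gradient for $E$ on $\widehat\sM$, with
the same orbits as $F$ near $\sD$. No orbit enters $\sD$ from outside, so all
the orbits joining critical points lie in $\sD$. Hence $\widehat F$ and $F$
have the same Morse complex, and Theorem \ref{main} is proved. When $X$ is
compact, (a1)--(a4) are automatic, and we obtain the theorem of the
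introduction. \qed

\begin{thebibliography}{99}

\bibitem{abb97}
A.~Abbondandolo, \emph{A new cohomology for the Morse theory of strongly
indefinite functionals on Hilbert spaces}, Topol. Methods Nonlinear Anal.
\textbf{9} (1997), 325--382.

\bibitem{abfm03}
A.~Abbondandolo, V.~Benci, D.~Fortunato, and A.~Masiello, \emph{On the Morse
inequalities for geodesics on Lorentzian manifolds}, Math. Res. Lett.
\textbf{10} (2003), 435--445.

\bibitem{am05}
A.~Abbondandolo and P.~Majer, \emph{A Morse complex for infinite dimensional
manifolds -- Part I}, Adv. Math. \textbf{197} (2005), 321--410.

\bibitem{am06}
A.~Abbondandolo and P.~Majer, \emph{Lectures on the Morse complex for
infinite-dimensional manifolds}, in: Morse theoretic methods in nonlinear
analysis and in symplectic topology, Springer, 2006, 1--74.

\bibitem{am08}
A.~Abbondandolo and P.~Majer, \emph{A Morse complex for Lorentzian geodesics},
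Asian J. Math. \textbf{12} (2008), 299--320; arXiv:math/0605261.

\bibitem{as09}
A.~Abbondandolo and M.~Schwarz, \emph{A smooth pseudo-gradient for the
Lagrangian action functional}, Adv. Nonlinear Stud. \textbf{9} (2009),
597--623.

\bibitem{bfm94}
V.~Benci, D.~Fortunato, and A.~Masiello, \emph{On the geodesic connectedness of
Lorentzian manifolds}, Math. Z. \textbf{217} (1994), 73--93.

\bibitem{dol72}
A.~Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{gg73}
K.~G\k{e}ba and A.~Granas, \emph{Infinite dimensional cohomology theories},
J. Math. Pures Appl. \textbf{52} (1973), 145--270.

\bibitem{gip99}
K.~G\k{e}ba, M.~Izydorek, and A.~Pruszko, \emph{The Conley index in Hilbert
spaces and its applications}, Studia Math. \textbf{134} (1999), 217--233.

\bibitem{irssv17}
M.~Izydorek, T.~O. Rot, M.~Starostka, M.~Styborski, and R.~C.~A.~M.
Vandervorst, \emph{Homotopy invariance of the Conley index and local Morse
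homology in Hilbert spaces}, J. Differential Equations \textbf{263} (2017),
7162--7186.

\bibitem{mas94}
A.~Masiello, \emph{Variational methods in Lorentzian geometry}, Pitman Research
Notes in Mathematics, vol.~309, Longman, 1994.

\bibitem{mpp05}
M.~Musso, J.~Pejsachowicz, and A.~Portaluri, \emph{A Morse index theorem for
perturbed geodesics on semi-Riemannian manifolds}, Topol. Methods Nonlinear
Anal. \textbf{25} (2005), 69--99.

\bibitem{pal63}
R.~S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology \textbf{2}
(1963), 299--340.

\bibitem{pt02}
P.~Piccione and D.~V. Tausk, \emph{The Morse index theorem in semi-Riemannian
geometry}, Topology \textbf{41} (2002), 1123--1159.

\bibitem{sma61}
S.~Smale, \emph{On gradient dynamical systems}, Ann. of Math. \textbf{74}
(1961), 199--206.

\bibitem{sma65}
S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J.
Math. \textbf{87} (1965), 861--866.

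\bibitem{sta15}
M.~Starostka, \emph{Morse cohomology in a Hilbert space via the Conley index},
J. Fixed Point Theory Appl. \textbf{17} (2015), 425--438.

\bibitem{szu92}
A.~Szulkin, \emph{Cohomology and Morse theory for strongly indefinite
functionals}, Math. Z. \textbf{209} (1992), 375--418.

\bibitem{uhl75}
K.~Uhlenbeck, \emph{A Morse theory for geodesics on a Lorentz manifold},
Topology \textbf{14} (1975), 69--90.

\end{thebibliography}

\end{document}
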